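\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Logarithmic Wisdom of Rational Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much a long-lived Bayesian agent gains from watching the actions of others, counting her losses in all periods. When private signals are weak and the prior favors some action, a group of $n$ agents is worth on the order of $\log n$ agents who pool their signals. This holds on every strongly connected network whose size is at most polynomial in the inverse of the signal precision. For normal signals and complete observation we find the large-group limit of the dynamics in closed form: a consensus lasts until a single agent dissents, and the next round of actions reveals the state. A planner can do better than equilibrium by a factor of order $n/\log n$.

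\medskip
{\bf JEL}: D83, D85.
\end{abstract}

\maketitle

\section{Introduction}

What does an agent gain from watching the actions of others? \citet{harel} studied this question in a group of long-lived Bayesian agents who receive a private signal every period. They found that the exponential rate at which mistakes disappear is bounded in the size of the group, because a wrong consensus can sustain itself for a long time. They called this \emph{rational groupthink}, and later work has extended and sharpened their bound. But an exponential rate describes periods in which mistakes are already very rare. It does not say how long a group takes to learn, or what its members lose in the meantime. This paper answers these two questions.

Formally, $n$ agents on a network repeatedly receive private signals about a binary state and observe their neighbors' actions. An agent's \emph{total loss} is her expected payoff shortfall relative to knowing the state, summed over all periods. When she tries to match the state, this is her expected number of mistakes. We consider weak signals, of precision $\eps$, so that learning takes many periods. An agent on her own has a total loss of order $1/\eps$, and $k$ agents who pool their signals each have a loss of order $1/(k\eps)$.

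Our main result is that, for a generic prior, every myopic agent has a total loss of order
\[
\frac{1}{\eps\log n}
\]
on every strongly connected network with at most polynomially many agents in $1/\eps$ (Theorem~\ref{thm:log}). This is also the order of the time she takes to learn. The upper and lower bounds match up to constants that do not depend on the network. Thus $n$ agents who observe actions are worth about $\log n$ agents who share signals, whether they are arranged in a clique, a star or a directed cycle. The value of a group keeps growing with its size, but to double it one must, roughly, square the population.

The logarithm appears because the group learns about as fast as its best-informed member. After $t$ periods, the largest of $n$ private log-likelihood ratios is of order $\sqrt{\eps t\log n}$. Until it is large enough to overturn the prior, everyone takes the same action and nothing is communicated. The harder part is to show that from then on the information of this one agent is enough for everyone. We show that rational agents rarely disagree, and that a set of agents who agree cannot do much worse than an observer who is told whether any of them holds extreme evidence. Neither step requires solving for higher-order beliefs.

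Our second main result describes the dynamics exactly. For normal signals and complete observation we obtain the probability of a mistake at every date, in the limit of a large group (Theorem~\ref{thm:limit}). This covers the leading example of \citet{harel}, in which the prior is uniform and the total precision of the group's signals is held fixed. They simulated this example and proved that the first-period consensus survives for any fixed number of periods. We show that it lasts on the order of $n/\log n$ periods, give the limiting law of its duration, and show how it ends. One agent dissents, the public belief falls back to indifference, and in the next period everyone's action reflects her own evidence. This single round reveals the state.

We then relax the behavioral assumptions. The upper bound on losses holds in every equilibrium of forward-looking agents. On the complete network with two actions, so does the lower bound, for every discount factor (Theorem~\ref{thm:patient}). Agents who overrate their own signals make fewer mistakes than Bayesian agents in the large-group limit (Theorem~\ref{thm:bias}), as the simulations of \citet{harel} suggested. Finally, a planner who chooses strategies but cannot transmit signals attains the same order of loss as when signals are public (Theorem~\ref{thm:planner}). So the factor $n/\log n$ that separates equilibrium from the first best is due to incentives, and not to the coarseness of actions.

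\subsection*{Related Literature}

Most work on this model concerns exponential rates. \citet{huang} bound the rate on general networks and for forward-looking agents. They note that their theorem leaves the early periods open, and study these numerically. \citet{brandl} bounds the rate of the slowest agent under arbitrary strategies. \citet{rospuskova} and \citet{liu} show that groups have a strictly higher rate than single agents. For symmetric binary signals, \citet{liu} also finds the exact rate on the complete network, and shows that it approaches Brandl's bound in large groups. By that measure a large group is worth boundedly many agents and a planner can gain almost nothing. We reach different conclusions on both counts because those results send time to infinity with the group and the signals fixed. The expected number of mistakes was used as a criterion by \citet{rv} in the sequential model of \citet{banerjee} and \citet{bhw}.

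The closest precedent for our mechanism is in models of irreversible decisions. \citet{kara1,kara2} study agents in a clique who accumulate evidence until it reaches an exogenous threshold. There the first decision comes at a time of order $1/\log n$, as expected from the theory of extreme first-passage times \citep{weiss}, and it triggers informative waves of further decisions. Sudden revelation after a long silence also appears in \citet{caplin} and \citet{murto}. In our model actions are reversible and the thresholds are endogenous, since a consensus is itself evidence and grows stronger as it lasts. Our main result moreover holds on arbitrary strongly connected networks.

We use several ideas from earlier papers. The description of a consensus by independent threshold events is due to \citet{harel}. The imitation principle, and its use to prove agreement, come from \citet{gale} and \citet{rsv}, and it is applied to this model by \citet{huang}. The last two papers also limit how far a discounting agent departs from myopic play. Bounding disagreement by the progress of a martingale is in the spirit of \citet{aaronson}.

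\section{Leading Example: Sellers Learning from Prices}\label{sec:example}

We take the example of \citet{harel}. Each of $n$ sellers sets a high or a low price every period, and wants it to match the quality of a product, which is equally likely to be good or bad. She sees all past prices. She also sees a private demand signal, which is normal with mean $\pm1$ and variance $n$, so that the total information in the market does not depend on $n$.

\subsection{The Value of Observing Prices}
A seller who relies on her own signals makes about $n/2$ mistakes in expectation. With public signals she would make less than one. Theorem~\ref{thm:limit} shows that, when she observes prices, her expected number of mistakes is asymptotic to
\[
C_*\,\frac{n}{\log n}
\]
for an explicit constant $C_*$, numerically about $0.11$. She does as well as about $4.7\log n$ sellers who pool their signals. These are statements about the limit, and we do not claim that they are accurate for groups of the sizes simulated by \citet{harel}.

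\subsection{Why the Gain is Logarithmic}
The first-period prices are a vote, whose majority is wrong with probability about $0.21$. The vote outweighs any one seller's evidence for a long time. A typical seller needs on the order of $n$ periods to collect enough evidence against it. The luckiest of the $n$ sellers needs only on the order of $n/\log n$, and hers is the evidence that matters.

\subsection{How Groupthink Ends}
The first seller to change her price has only just become convinced, so an observer who sees the change becomes nearly indifferent too. For one period the public history then favors neither price, and every seller follows her own signals. By now the market holds many periods of unrevealed information, and this second vote is conclusive. The dissenter's evidence only neutralizes the consensus, and the state is learned from the reaction of the other sellers.

\section{Setup}\label{sec:setup}

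There are $n$ agents and periods $t=1,2,\ldots$. In each period every agent $i$ receives a private signal and then takes an action $a^i_t$ in a finite set $A$.

\subsection{States and Signals}
The state $\Theta\in\{\bb,\g\}$ equals $\g$ with probability $p_0\in(0,1)$. We write $\PP_\theta$ and $\EE_\theta$ for probability and expectation given $\Theta=\theta$. Given the state, signals are i.i.d.\ across agents and periods with law $\mu_\Theta$, where $\mu_\g$ and $\mu_\bb$ are distinct and mutually absolutely continuous. Let $\ell^i_t$ be the log-likelihood ratio (LLR) $\log(\mathrm d\mu_\g/\mathrm d\mu_\bb)$ of agent $i$'s period $t$ signal, and let $R^i_t=\ell^i_1+\cdots+\ell^i_t$ be her \emph{private LLR}. The \emph{precision} of a signal is
\[
\eps=\EE_\g[\ell]-\EE_\bb[\ell].
\]
Our bounds hold uniformly over all signal distributions that satisfy, for a fixed constant $\kappa$,
\begin{equation}\label{eq:regular}
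\EE_\theta\left[\exp\frac{|\ell|}{\kappa\sqrt\eps}\right]\le2\qquad\text{for }\theta=\bb,\g.
\end{equation}
This says that a weak signal is weak throughout, and is not a rare conclusive one. It holds for weak symmetric binary signals, and for Poisson signals with means close to a fixed value. It also holds for \emph{normal signals}, for which $\ell\sim\mathcal N(\pm\eps/2,\eps)$. In the leading example $\eps=4/n$.

\subsection{Actions and Payoffs}
The flow payoff $u(a,\Theta)$ is not observed. Different actions have different payoff vectors. Each state $\theta$ has a unique optimal action $\alpha^\theta$, and these \emph{certainty actions} are distinct. The loss from action $a$ is $r(a,\theta)=u(\alpha^\theta,\theta)-u(a,\theta)$, scaled to be at most one. For a belief $p$ that the state is $\g$, let
\[
r(a,p)=p\,r(a,\g)+(1-p)\,r(a,\bb),\qquad\varphi(p)=\min_{a\in A}r(a,p).
\]
The beliefs at which the minimizer is not unique form a finite set $\II\subset(0,1)$. The prior is \emph{generic} if $p_0\notin\II$, and then $\alpha_0$ denotes the action that is optimal at $p_0$. In the example of \emph{matching the state}, $A=\{\bb,\g\}$, $r(a,\theta)=\mathbf 1_{\{a\ne\theta\}}$ and $\II=\{1/2\}$.

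\subsection{Agents' Behavior and Information}
Each agent observes the past actions of a fixed set of agents, which includes herself. The \emph{distance} from $i$ to $j$ is the least number of links in a chain that starts at $i$ and ends at $j$, and in which each agent observes the next. The network is \emph{strongly connected} if all distances are finite, and \emph{complete} if everyone observes everyone. Let $\FF^i_t$ be agent $i$'s information when she acts in period $t$, and let $p^i_t=\PP[\Theta=\g\mid\FF^i_t]$.

Agents have a discount factor $\delta\in[0,1)$. In an \emph{equilibrium}, for every $i$ and $t$, agent $i$'s continuation strategy almost surely maximizes $\EE[\sum_{s\ge t}\delta^{s-t}u(a^i_s,\Theta)\mid\FF^i_t]$ given the strategies of the others. For $\delta>0$ every Nash equilibrium has this property. For $\delta=0$ it says that agents are \emph{myopic}. Mixed strategies are covered by appending independent noise to the signals. Agent $i$'s loss in period $t$ and her \emph{total loss} are
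\[
e^i_t=\EE\left[r(a^i_t,\Theta)\right],\qquad\Lambda^i=\sum_{t=1}^\infty e^i_t.
\]

We consider groups with $n\le\eps^{-K}$, where $K$ is an arbitrary fixed number. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $u$, $p_0$, $\kappa$, $\delta$ and $K$, and never on $n$, $\eps$, the network or the equilibrium. We assume throughout that $\eps$ is smaller than a constant of this kind.

\section{Results}\label{sec:results}

In this section agents are myopic. We explain the proofs in \S\ref{sec:dynamics} and give them in full in the appendix.

\subsection{Autarky and Public Signals}
We begin with the classical benchmark. The case $k=1$ is autarky.

\begin{fact}\label{fact:public}
If $k\le1/\eps$ agents observe each other's signals, then each has a total loss between $c/(k\eps)$ and $C/(k\eps)$.
\end{fact}

\subsection{Many Agents}
Our main result is that observing actions replaces the size of the group by its logarithm.

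\begin{thm}\label{thm:log}
Suppose the prior is generic. On every strongly connected network with $2\le n\le\eps^{-K}$ agents, the total loss of every agent $i$ satisfies
\[
\frac{c}{\eps\log n}\le\Lambda^i\le\frac{C}{\eps\log n}.
\]
\end{thm}

\begin{cor}\label{cor:size}
In the setting of Theorem~\ref{thm:log}, every agent has a smaller total loss than $k$ agents who share signals if $k\le c\log n$, and a larger one if $k\ge C\log n$. Moreover, for each fixed $\eta\in(0,1)$, the first period in which $e^i_t\le\eta\,\varphi(p_0)$ is of order $1/(\eps\log n)$.
\end{cor}

On sparse networks the restriction on $n$ can be removed, and the value of the group saturates.

\begin{cor}\label{cor:grid}
Suppose the prior is generic, the network is strongly connected, and for every $t\ge 1$ at most $(2t+1)^K$ agents are within distance $t$ of any agent, as on a $K$-dimensional grid. Then for every $n\ge2$ each agent's total loss is of order $1/(\eps\log\min\{n,1/\eps\})$.
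\end{cor}

The upper bound in Theorem~\ref{thm:log} holds for every prior, but the lower bound does not. Consider agents on the complete network who match the state, with normal signals and a uniform prior. Their first actions are a vote. If $n\eps$ exceeds a large multiple of $\log(1/\eps)$ then this vote errs with probability at most $\eps^2$, and the total loss is bounded. The next theorem shows that in the leading example, where the vote is not conclusive, the logarithmic law holds nonetheless.

\subsubsection{The Dynamics of a Large Group}
For $x>0$ and $\tau>0$ define
\[
\psi(x,\tau)=\min\left\{1,\ \frac{\ee^x-1}{\ee^{\sqrt{2\tau}}-1}\right\},
\]
and let $\psi(x,\tau)=0$ for $x\le0$. This will be the probability that a wrong consensus, supported initially by a public LLR of size $x$, is still standing at the rescaled time $\tau$.

\begin{thm}\label{thm:limit}
Suppose agents match the state, signals are normal and the network is complete. Let $n\to\infty$ and $\eps\to0$ with $n\le\eps^{-K}$, and put $T=1/(\eps\log n)$. For every $\tau>0$, the probability that an agent makes a mistake in period $\lfloor\tau T\rfloor$ converges to $e(\tau)$, where
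\begin{enumerate}
\item[(a)] if $p_0<1/2$, then $e(\tau)=p_0\,\psi(x,\tau)$ with $x=\log\frac{1-p_0}{p_0}$;
\item[(b)] if $p_0=1/2$ and $\eps=4/n$, then $e(\tau)=\EE[\psi(X,\tau)]$ with $X\sim\mathcal N(-4/\pi,\,8/\pi)$.
\end{enumerate}
In both cases $\Lambda^i/T\to\int_0^\infty e(\tau)\,\mathrm d\tau$.
\end{thm}

Case (b) is the leading example, and $X$ is the weight of the first vote in favor of the wrong action. Since
\[
\int_0^\infty\psi(x,\tau)\,\mathrm d\tau=\frac{x^2}{2}+(\ee^x-1)\int_x^\infty\frac{z\,\mathrm dz}{\ee^z-1}\qquad(x>0),
\]
the constant $C_*$ of \S\ref{sec:example} is one quarter of the expectation of this expression at $x=X$, taken over the event $X>0$. The proof also establishes the description given there. With probability tending to one, a consensus that breaks by time $\tau T$ is broken by a single agent, and the actions of the following period reveal the state (Proposition~\ref{prop:path}).

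\section{Learning Dynamics}\label{sec:dynamics}

This section outlines the arguments. The four lemmas hold in every equilibrium, for every discount factor.

\subsection{The Initial Silence}
Suppose the prior is generic and
\begin{equation}\label{eq:impatient}
(1-\delta)\,r(a,p_0)>\varphi(p_0)\qquad\text{for all }a\ne\alpha_0,
\end{equation}
which is automatic for myopic agents. Then an agent whose belief is close to the prior takes $\alpha_0$. As long as it is unlikely in both states that anyone has strong evidence, seeing her neighbors take $\alpha_0$ tells her almost nothing, and so her belief stays close to the prior. Let $n_i$ be the number of agents within distance $1/\eps$ of $i$.

\begin{lem}\label{lem:silence}
Assume \eqref{eq:impatient} and $2\le n_i\le\eps^{-K}$. For every $\zeta>0$ there is a $c_\zeta>0$ such that, for $\eps$ small enough and in each state, agent $i$ takes $\alpha_0$ in all periods $t\le c_\zeta/(\eps\log n_i)$ with probability at least $1-\zeta$.
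\end{lem}

This gives the lower bound in Theorem~\ref{thm:log}.

\subsection{Someone is Right}
Consider the event that an agent's private LLR exceeds $y$. Whatever else she observes, she could respond to this event by taking $\alpha^\g$. Her expected loss on the event is therefore at most the probability that it occurs and the state is $\bb$, which is smaller by a factor $\ee^{-y}$ than its probability in state $\g$. Among $m$ agents, the event is likely to happen to someone when $y$ is of order $\sqrt{\eps t\log m}$. Unanimous mistakes are thus rare.

\begin{lem}\label{lem:someone}
Let $U$ be a set of $m$ agents, where $m$ exceeds a constant $m_0$. Let $w_t$ be the probability that no agent in $U$ takes $\alpha^\Theta$ in period $t$. Then for every $t_0\ge1$
\[
\sum_{t\ge t_0}w_t\le C\sum_{t\ge t_0}\ee^{-c\sqrt{\eps t\log m}}+C\log m+\frac{C\sqrt m\,\ee^{-\sqrt m}}{\eps}.
\]
\end{lem}

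\subsection{Agents Rarely Disagree}
Lemma~\ref{lem:someone} leaves open the possibility that the one agent who is right is ignored. Now an agent who declines to copy a neighbor either expects to gain by doing so, or is nearly indifferent. The gains add up to roughly the difference between the two total losses. Near indifference cannot occur often, because in such a period the agent's next signal has a value of order $\sqrt\eps$ to her, and the total value of all information is bounded.

\begin{lem}\label{lem:disagree}
If $i$ observes $j$, possibly with $j=i$, then $\Lambda^i\le\Lambda^j+\frac1{1-\delta}$ and
\[
\sum_{t\ge1}\PP\left[a^i_{t+1}\ne a^j_t\right]\le\frac{C}{\sqrt\eps}\left(\Lambda^j-\Lambda^i+\frac{3}{1-\delta}\right).
\]
\end{lem}

The scale $1/\sqrt\eps$ of disagreement is much shorter than the scale $1/(\eps\log n)$ of learning. We cannot hope for the whole network to agree, since its diameter may be very large. But we do not need it to. Only $\log m$ enters Lemma~\ref{lem:someone}, so a set whose size is a small power of $n$ is as good as the whole group, up to a constant.

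\begin{lem}\label{lem:core}
Suppose the network is strongly connected and $n\ge2$, and let $m=\min\{n,\lfloor\eps^{-1/8}\rfloor\}$. For every agent $i$ there is a set $U$ of $m$ agents, all within distance $\eps^{-3/4}$ of $i$, such that the expected number of periods in which the agents in $U$ do not all take the same action is at most $C\eps^{-7/8}$. If the network is complete then one can take $i\in U$.
\end{lem}

By Lemmas~\ref{lem:someone} and~\ref{lem:core} the members of $U$ have a total loss of at most $C/(\eps\log m)$. Agent $i$ does almost as well, by imitation.

\subsection{The Probability that a Wrong Consensus Survives}
We now sketch where the function $\psi$ comes from. Suppose that the public LLR starts at $-x$ and that everyone keeps taking $\bb$. Write $-B_t$ for the public LLR along this history. An agent dissents when her private LLR reaches approximately $B_t$. At time $\tau T$ the largest private LLR is approximately $\sqrt{2\tau}$. If $B_t$ were lower than this, silence would be so informative that $B_t$ would rise. If $B_t$ is higher, silence is uninformative and $B_t$ does not move. Hence $B_t\approx\max\{x,\sqrt{2\tau}\}$.

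Let $\Gamma_\theta$ be the probability in state $\theta$ that the consensus survives. By the definition of $B_t$ we have $\Gamma_\bb/\Gamma_\g=\ee^{B_t-x}$. The first dissent leaves an observer nearly indifferent, and so $\ee^{-x}(1-\Gamma_\g)\approx1-\Gamma_\bb$. These two equations give $\Gamma_\g\approx(\ee^x-1)/(\ee^{B_t}-1)\approx\psi(x,\tau)$.

\section{Forward-Looking Agents}\label{sec:patient}

A forward-looking agent might take a costly action in order to draw information out of the others. One may suspect that this undoes the initial silence. On the complete network it does not.

\begin{thm}\label{thm:patient}
Fix $\delta\in[0,1)$ and a generic prior, and consider any equilibrium on a strongly connected network with $2\le n\le\eps^{-K}$ agents. The upper bound of Theorem~\ref{thm:log} holds. The lower bound holds if either
\begin{enumerate}
\item[(a)] condition \eqref{eq:impatient} is satisfied, or
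\item[(b)] the network is complete and $\alpha_0$ is a certainty action, as it is whenever $|A|=2$.
\end{enumerate}
\end{thm}

The reason for (b) is free riding. If the actions of some period were nearly conclusive, then no agent would pay to take part, since she would learn the state anyway. So while the public belief clearly favors one action, it can move only in bounded steps. With probability bounded away from zero it never comes close to indifference, and never becomes very precise either, until someone has collected strong private evidence. The constants depend on $\delta$, and the theorem does not address the patient limit, for which see \citet{luo}.

\section{Over-Precision Bias and the Social Planner}\label{sec:planner}

\subsection{The Effects of Over-Precision Bias}
Following \citet{harel}, suppose that each myopic agent treats her own normal signals as $\gamma$ times more precise than they are, and interprets the actions of the others correctly. Her subjective LLR then contains $\gamma R^i_t$ in place of $R^i_t$.

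\begin{thm}\label{thm:bias}
For every fixed $\gamma\ge1$, the limiting mistake probabilities of Theorem~\ref{thm:limit} hold with $\psi(x/\gamma,\tau)^\gamma$ in place of $\psi(x,\tau)$. In the leading example the limit is therefore strictly decreasing in $\gamma$ at every $\tau>0$, and tends to zero as $\gamma\to\infty$.
\end{thm}

A biased agent dissents earlier. Her dissent carries less weight, but it still lowers the threshold enough to set off a conclusive round. \citet{arieli} find a related benefit of misspecification in the sequential model. Theorem~\ref{thm:bias} concerns the horizon on which learning takes place, and makes no claim about exponential rates.

\subsection{The Planner's Problem}
A planner need not wait for a dissenter. Much as in \citet{sgroi}, she can have some agents act on their own signals for the benefit of the rest. She does so at increasingly distant dates, polls a shrinking share of the group, and has everyone follow the latest poll in between.

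\begin{thm}\label{thm:planner}
On the complete network there are strategies for which
\[
\frac1n\sum_{i=1}^n\Lambda^i\le C\left(1+\frac1{n\eps}\right).
\]
\end{thm}

For $n\le1/\eps$ this matches the order of the public signal benchmark, which no strategies can beat. With a generic prior, equilibrium losses then exceed the planner's optimum by a factor of order $n/\log n$. The same is true in the leading example, where the planner keeps the average number of mistakes bounded.

\section{Conclusion}

When individual signals are weak, a rational group learns about as fast as its best-informed member. Its value is therefore logarithmic in its size, on every strongly connected network in the range we consider. In a large group with normal signals, the information of all the other members is released at once, after the first dissent. Several questions remain.

\begin{enumerate}
\item We know the constant in the logarithmic law only for the complete network. Which networks make it largest and smallest?
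\item With three or more states, an intermediate state may not be confirmed by anyone's extreme evidence. Does the law survive?
\item Can patient agents escape the lower bound on a network that is not complete?
\item What happens when the group is larger than any power of $1/\eps$, or when the prior is at indifference and $n\eps\to0$?
\end{enumerate}

\appendix

\section{Weak Signals and the Benchmarks}

The \emph{affinity} of two probability measures is $\rho=\int\sqrt{\mathrm d\mu\,\mathrm d\nu}$. The affinity of a random variable is that of its laws in the two states. We use the following standard facts. Affinity is multiplicative over conditionally independent observations, and does not decrease when an observation is coarsened. It is at most $\sqrt{1-\mathrm{TV}^2}$, where $\mathrm{TV}$ is the total variation distance. The two error probabilities of the likelihood ratio test add up to $1-\mathrm{TV}\le\rho$.

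\begin{lem}\label{lem:signals}
Under \eqref{eq:regular}, for all $t\ge1$:
\begin{enumerate}
\item[(i)] $\PP_\g[R_t\ge c_0\sqrt{\eps t}]\ge c_0$ and $\PP_\bb[R_t\le-c_0\sqrt{\eps t}]\ge c_0$, for a constant $c_0\in(0,1/\ee)$.
\item[(ii)] The laws of $\mathbf 1_{\{R_t>0\}}$ in the two states are at total variation distance at least $c\min\{1,\sqrt{\eps t}\}$, and have affinity at most $\ee^{-c\eps t}$.
\item[(iii)] If $\eps t\le\eta/2$ then $\PP_\theta[\max_{s\le t}|R_s|>\eta]\le2\exp\left(-c\min\{\eta^2/(\eps t),\,\eta/\sqrt\eps\}\right)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:regular}, $\EE_\theta|\ell|^k\le2\,k!\,(\kappa\sqrt\eps)^k$. Also $-\eps\le\EE_\bb[\ell]\le0\le\EE_\g[\ell]\le\eps$. Using $|\ee^\ell-1|\le|\ell|(1+\ee^\ell)$,
\[
\eps=\EE_\bb[\ell(\ee^\ell-1)]\le\EE_\bb[\ell^2]+\EE_\g[\ell^2],\qquad
\left|\EE_\g[\ell^2]-\EE_\bb[\ell^2]\right|\le\EE_\bb|\ell|^3+\EE_\g|\ell|^3\le C\eps^{3/2}.
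\]
So for small $\eps$ the variance of $\ell$ is at least $\eps/4$ in each state. The centered sum $Y=R_t-\EE_\theta[R_t]$ thus has $\EE_\theta[Y^2]\ge\eps t/4$ and $\EE_\theta[Y^4]\le C(\eps t)^2$. By H\"older's inequality $\EE_\theta[Y^+]=\EE_\theta[Y^-]=\frac12\EE_\theta|Y|\ge c\sqrt{\eps t}$. The Paley--Zygmund inequality for $Y^\pm$ now gives (i).

The distance in (ii) equals $\EE_\g[(1-\ee^{-R_t})^+]$, so its bound follows from (i). This gives the bound on the affinity when $\eps t$ is at most any given constant. It also shows that one signal has affinity at most $\ee^{-c\eps}$. Hence the test $\mathbf 1_{\{R_t>0\}}$ errs with probability at most $\ee^{-c\eps t}$ in each state, and its affinity is at most $2\ee^{-c\eps t/2}$. This covers large $\eps t$.

Finally, the moment bounds give $\EE_\theta[\ee^{z(\ell-\EE_\theta[\ell])}]\le\ee^{C\eps z^2}$ for $|z|\le c/\sqrt\eps$. The drift up to time $t$ is at most $\eta/2$, so (iii) follows from Doob's inequality by optimizing over $z$.
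\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:public}]
By (ii), taking the certainty action selected by the likelihood ratio test on $kt$ signals gives a loss of at most $\ee^{-ck\eps t}$. Summing over $t$ gives the upper bound. For $t\le1/(k\eps)$, the Kullback--Leibler divergence between the two laws of these signals is at most one. The error probabilities of any test add up to at least $\frac12\ee^{-\mathrm{KL}}$ \citep[Lemma 2.6]{tsybakov}. Since no action is optimal in both states, the loss in each of these periods is at least $c$, under any strategy.
\end{proof}

\section{The Logarithmic Law}

An agent can always keep, from period $t$ on, the action that is myopically best in period $t$. So in equilibrium
\begin{equation}\label{eq:freeze}
(1-\delta)\sum_{s\ge t}\delta^{s-t}\,\EE\left[r(a^i_s,\Theta)\mid\FF^i_t\right]\le\varphi(p^i_t).
\end{equation}
This is the only property of equilibrium used in this section. For a sequence $x_t\in[0,1]$, write $\bar x_t=(1-\delta)\sum_{s\ge t}\delta^{s-t}x_s$. Exchanging the order of summation gives
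\begin{equation}\label{eq:smooth}
\sum_{t\ge t_0}x_t\le\sum_{t\ge t_0}\bar x_t+\frac{\delta}{1-\delta}.
\end{equation}
Let $f^i_t=\EE[\varphi(p^i_t)]$ be the least loss attainable with agent $i$'s information. Then $\bar e^i_t\le f^i_t\le e^i_t$. Since she sees her own signals, $f^i_t\le\ee^{-c\eps t}$. Hence
\begin{equation}\label{eq:autarky}
\sum_{t\ge1}\left(e^i_t-f^i_t\right)\le\frac{\delta}{1-\delta}\qquad\text{and}\qquad\Lambda^i\le\frac C\eps.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:silence}]
By \eqref{eq:impatient}, \eqref{eq:freeze} and continuity, there is an $\eta>0$ such that an agent whose posterior log-odds are within $2\eta$ of the prior's takes $\alpha_0$. We may assume that $-\log(1-\zeta)\le\eta$. Let $N$ be the set of the $n_i$ agents within distance $1/\eps$ of $i$, and let $t_1=\lfloor c_\zeta/(\eps\log n_i)\rfloor$. Let $E^k_t$ be the event that $|R^k_s|\le\eta$ for all $s\le t$. If $c_\zeta$ and $\eps$ are small enough then $t_1\le1/\eps$ and, by Lemma~\ref{lem:signals}(iii), $\PP_\theta[E^k_{t_1}]\ge1-\zeta/n_i$.

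We claim that for $t\le t_1$, almost surely on $\bigcap_{k\in N}E^k_t$, every agent $j$ within distance $t_1-t$ of $i$ takes $\alpha_0$ in period $t$. Suppose this holds for all earlier periods, and fix signals of $j$ in $E^j_t$. Whenever $E^k_{t-1}$ occurs for all other $k\in N$, everyone whom $j$ observes has always taken $\alpha_0$. So, given her signals, this observation has probability between $1-\zeta$ and $1$ in each state. It shifts her log-odds by at most $\eta$, and her signals shift them by at most $\eta$. She therefore takes $\alpha_0$, which proves the claim. The lemma is the case $j=i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:someone}]
Let $k=\lfloor\log m/(2\log(1/c_0))\rfloor$, and choose $m_0$ so that $k\ge1$. Fix $t\ge\log m\ge k$ and divide the first $t$ periods into $k$ blocks, each of length at least $t/(2k)$. Applying Lemma~\ref{lem:signals}(i) to each block gives
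\[
q:=\PP_\g[R_t\ge y]\ge c_0^k\ge m^{-1/2},\qquad\text{where }y=c_0\sqrt{\eps tk/2}\ge c\sqrt{\eps t\log m}.
\]
Choose $m'=\lceil\min\{y,\sqrt m\}/q\rceil\le m$ agents in $U$, and for each of them let $A_j=\{R^j_t\ge y\}$. In state $\g$, none of these events occurs with probability $(1-q)^{m'}\le\ee^{-y}+\ee^{-\sqrt m}$.

The event $A_j$ is in $\FF^j_t$, and $\varphi(p)\le r(\alpha^\g,p)\le1-p$. Integrating \eqref{eq:freeze} over $A_j$ gives
\[
(1-\delta)\sum_{s\ge t}\delta^{s-t}\,\PP_\g\left[A_j,\ a^j_s\ne\alpha^\g\right]\le C\,\PP_\bb[A_j]\le C\ee^{-y}q.
\]
If no agent in $U$ takes $\alpha^\g$ in period $s$, then either no $A_j$ occurs, or for some $j$ both $A_j$ occurs and $a^j_s\ne\alpha^\g$. Summing over $j$, using $m'q\le y+1$, and arguing in the same way in state $\bb$, we get
\[
\bar w_t\le C(1+y)\ee^{-y}+\ee^{-\sqrt m}.
\]
Also $\bar w_t\le C\bar e^j_t\le C\ee^{-c\eps t}$ for any $j\in U$. Therefore, for $t\ge\log m$,
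\[
\bar w_t\le C\ee^{-c\sqrt{\eps t\log m}}+\min\left\{\ee^{-\sqrt m},\,C\ee^{-c\eps t}\right\}.
\]
The sum of the last term over all $t$ is at most $C\sqrt m\,\ee^{-\sqrt m}/\eps$. Bound $\bar w_t$ by one for $t<\log m$ and apply \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disagree}]
Agent $i$ can copy $j$, so $f^i_{t+1}\le e^j_t$. By \eqref{eq:autarky} and $f^i_1\le1$,
\begin{equation}\label{eq:imitate}
0\le\sum_{t\ge1}\left(e^j_t-f^i_{t+1}\right)\le\Lambda^j-\Lambda^i+\frac1{1-\delta},
\end{equation}
which proves the first claim.

The gap between the two smallest of the numbers $r(a,p)$, $a\in A$, is continuous and piecewise linear in $p$, and it vanishes exactly on $\II$. So for $a\ne a'$
\[
\left(r(a,p)-\varphi(p)\right)+\left(r(a',p)-\varphi(p)\right)\ge c\,\dist(p,\II).
\]
Apply this with $p=p^i_{t+1}$ to the actions $a^j_t$ and $a^i_{t+1}$, both of which are $\FF^i_{t+1}$-measurable. For any $c_1>0$, Markov's inequality gives
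\begin{equation}\label{eq:markov}
\PP\left[a^i_{t+1}\ne a^j_t\right]\le\PP\left[\dist(p^i_{t+1},\II)\le c_1\sqrt\eps\right]+\frac{C}{c_1\sqrt\eps}\left(e^j_t-f^i_{t+1}+e^i_{t+1}-f^i_{t+1}\right).
\end{equation}
The sum over $t$ of the last bracket is controlled by \eqref{eq:imitate} and \eqref{eq:autarky}. It remains to show that, for a suitable $c_1$, the first term sums to at most $C/\sqrt\eps$.

Write $p=p^i_t$, and let $p'$ be the belief obtained from $p$ by updating on agent $i$'s next signal alone. By Jensen's inequality $f^i_{t+1}\le\EE[\varphi(p')]$ and $\EE[\varphi(p')\mid\FF^i_t]\le\varphi(p)$. Suppose that $|p-p^*|\le c_1\sqrt\eps$ for some $p^*\in\II$. By Lemma~\ref{lem:signals}(ii),
\[
\EE\left[|p'-p|\mid\FF^i_t\right]=2p(1-p)\,\mathrm{TV}(\mu_\g,\mu_\bb)\ge c_2\sqrt\eps.
\]
Since $\varphi$ has a kink at $p^*$, the function $\varphi(\cdot)+c_3|\cdot-p^*|$ is concave for some $c_3>0$. Hence
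\[
\varphi(p)-\EE\left[\varphi(p')\mid\FF^i_t\right]\ge c_3\left(\EE\left[|p'-p^*|\mid\FF^i_t\right]-|p-p^*|\right)\ge c_3(c_2-2c_1)\sqrt\eps.
\]
With $c_1=c_2/4$ we obtain $c\sqrt\eps\,\PP[\dist(p^i_t,\II)\le c_1\sqrt\eps]\le f^i_t-f^i_{t+1}$. The right-hand side sums to at most one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $D$ be the largest distance in the network. By Lemma~\ref{lem:disagree} and \eqref{eq:autarky},
\begin{equation}\label{eq:range}
|\Lambda^j-\Lambda^k|\le C\min\{D,1/\eps\}\qquad\text{for all agents }j,k.
\end{equation}
We will find $U$ together with $m-1$ links $(k,j)$, in each of which $k$ observes $j$, that connect $U$ and satisfy
\begin{equation}\label{eq:links}
\sum_{(k,j)}\left(\Lambda^j-\Lambda^k\right)\le Cm\,\eps^{-1/4}.
\end{equation}
This is enough. If $U$ is not unanimous in period $t$, then $a^k_t\ne a^j_t$ on some link, and so $a^k_{t+1}$ differs from one of these two actions. Applying Lemma~\ref{lem:disagree} to the pairs $(k,j)$ and $(k,k)$ bounds the expected number of such periods by $Cm\,\eps^{-3/4}\le C\eps^{-7/8}$.

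If $D\le\eps^{-1/4}$, let $U$ consist of the $m$ agents nearest to $i$, starting with $i$ herself. Link each other member to a nearer member who observes her. Then \eqref{eq:links} follows from \eqref{eq:range}. This covers the complete network.

If $D>\eps^{-1/4}$, let $d=\min\{D,\lfloor\eps^{-3/4}\rfloor\}$, so that $d\ge m$. There is a chain of $d+1$ distinct agents, each observing the next, all within distance $d$ of $i$. Indeed, if some agent is at distance exactly $d$ from $i$, take a shortest chain to her. Otherwise all agents are within distance $d$ of $i$, and any shortest chain with $d$ links will do. By \eqref{eq:range}, any two total losses differ by at most $Cd\,\eps^{-1/4}$. The chain begins with $\lfloor d/(m-1)\rfloor\ge d/(2m)$ consecutive stretches of $m-1$ links each. The increments of $\Lambda$ over these stretches telescope, so one of them is at most $Cm\,\eps^{-1/4}$. Let $U$ be the set of agents on this stretch.
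\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log} and of Theorem~\ref{thm:patient}, except for case (b)]
Take $U$ and $m$ from Lemma~\ref{lem:core}. If a member $j$ of $U$ makes a mistake, then either $U$ is not unanimous or no one in $U$ is right. Hence
\begin{equation}\label{eq:tail}
\sum_{t\ge t_0}e^j_t\le C\eps^{-7/8}+\sum_{t\ge t_0}w_t.
\end{equation}
If $m>m_0$, then Lemma~\ref{lem:someone} with $t_0=1$ gives $\Lambda^j\le C/(\eps\log m)$. If $m\le m_0$, the same bound follows from \eqref{eq:autarky}. By the first claim of Lemma~\ref{lem:disagree}, $\Lambda^i\le\Lambda^j+C\eps^{-3/4}$. So for every prior and every $n\ge2$
\begin{equation}\label{eq:upper}
\Lambda^i\le\frac{C}{\eps\log\min\{n,1/\eps\}}.
\end{equation}
For $n\le\eps^{-K}$ this is the claimed upper bound.

For the lower bound, Lemma~\ref{lem:silence} gives $e^i_t\ge(1-\zeta)\varphi(p_0)$ for $t\le c_\zeta/(\eps\log n_i)$. Since $\varphi(p_0)>0$ and $\eps\log n_i$ is small,
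\begin{equation}\label{eq:lower}
\Lambda^i\ge\frac{c}{\eps\log n_i}\ge\frac{c}{\eps\log n}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:size} and~\ref{cor:grid}]
The comparison with public signals follows from Fact~\ref{fact:public}. For myopic agents $e^i_t=f^i_t$ is non-increasing, so $e^i_t\le\Lambda^i/t$. This bounds the learning time from above, and Lemma~\ref{lem:silence} with $\zeta<1-\eta$ bounds it from below. For Corollary~\ref{cor:grid}, note that $n_i\le\min\{n,(3/\eps)^K\}$, and use \eqref{eq:upper} and the first inequality of \eqref{eq:lower}.
\end{proof}

\section{Large Groups with Normal Signals}

We prove Theorems~\ref{thm:limit} and~\ref{thm:bias} together, for a fixed $\gamma\ge1$. Limits are taken as in Theorem~\ref{thm:limit}, and constants may also depend on $\gamma$, $x$ and $\tau$.

Given a history of actions up to period $t$, let $S^j_t$ be the set of signal sequences that lead $j$ to take her actions in this history when the others take theirs. The history occurs exactly when every agent's signals lie in her set. Signals therefore remain independent across agents given the state and the history. Define
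\[
y^j_t=\log\frac{\PP_\g[S^j_t]}{\PP_\bb[S^j_t]},\qquad L_t=\log\frac{p_0}{1-p_0}+\sum_jy^j_t.
\]
Then $L_t$ is the public LLR, and $j$ takes $\g$ in period $t$ exactly when $\gamma R^j_t+L_{t-1}-y^j_{t-1}>0$.

We start from a history $h$ of length $t_0$ with $L_{t_0}=-x_n$, where $x_n\to x>0$. In case (a) of Theorem~\ref{thm:limit}, $t_0=0$. In case (b), $t_0=1$ and $h$ records the signs of the first signals. Agents who acted alike in $h$ are of the same \emph{type}. For large $n$ each type has at least $n/3$ members, $\PP_\theta[S^j_{t_0}]\ge1/3$, and $|y^j_{t_0}|\le C\sqrt\eps$. We call the choice of $\g$ after period $t_0$ a \emph{dissent}.

\begin{prop}\label{prop:path}
Fix $\tau>0$ and let $t_1=\lfloor\tau T\rfloor$. Then for every agent $i$
\[
\PP_\g\left[a^i_{t_1}\ne\g\mid h\right]\to\psi(x/\gamma,\tau)^\gamma,\qquad\PP_\bb\left[a^i_{t_1}\ne\bb\mid h\right]\to0.
\]
Moreover, in either state, with probability tending to one either nobody dissents by period $t_1$, or the first dissenter is alone and the public belief in the true state at the end of the following period is $1-o(1)$.
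\end{prop}

\begin{proof}
Let $d=\sqrt\eps\log(1/\eps)$ and $\omega=\PP_\theta[|\ell|>d]$. Then $\omega$ vanishes faster than every power of $\eps$, and hence of $1/n$. Given $S^j_{t_0}$, the variable $R^j_t$ is the sum of $\ell^j_1$ and an independent normal variable with variance $\eps(t-1)$ and mean $\pm\eps(t-1)/2$. So if $t/T\to\sigma>0$ and $q\to q_\infty\ge0$, the normal tail estimates give
\begin{equation}\label{eq:gauss}
\PP_\theta\left[\pm R^j_t>q\mid S^j_{t_0}\right]=n^{-q_\infty^2/(2\sigma)+o(1)}.
\end{equation}

Until Step 6, all quantities refer to the history in which nobody dissents. Along it write $W^j_t=S^j_t$ and $B_t=-L_t$. For $t>t_0$,
\[
W^j_t=W^j_{t-1}\cap\{R^j_t\le q^j_t\},\qquad\text{where }q^j_t=\frac{B_{t-1}+y^j_{t-1}}{\gamma}.
\]
Let $\lambda^j_{\theta,t}=\PP_\theta[R^j_t>q^j_t\mid W^j_{t-1}]$ and $H_t=\sum_j\lambda^j_{\g,t}$. Let $\Gamma_t$ be the probability, given $h$ and in state $\g$, that nobody dissents by period $t$. Then
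\begin{equation}\label{eq:hazard}
\Gamma_t=\prod_{t_0<s\le t}\prod_j\left(1-\lambda^j_{\g,s}\right),\qquad y^j_{t-1}-y^j_t=\log\frac{1-\lambda^j_{\bb,t}}{1-\lambda^j_{\g,t}}.
\end{equation}

\emph{Step 1: Monotonicity.} Given $W^j_{t-1}$, the likelihood ratio of $j$'s signals is $\exp(R^j_t-y^j_{t-1})$. So $\lambda^j_{\bb,t}\le\exp(y^j_{t-1}-q^j_t)\,\lambda^j_{\g,t}$. Suppose that all the $y^k$ are non-increasing up to period $t-1$. As $q^j_t$ is a decreasing function of $\sum_{k\ne j}y^k_{t-1}$, we get $q^j_t-y^j_{t-1}\ge x/(2\gamma)$ for large $n$. Thus $\lambda^j_{\bb,t}\le\nu\lambda^j_{\g,t}$ with $\nu=\ee^{-x/(2\gamma)}<1$, and so $y^j_t\le y^j_{t-1}$. By induction each $y^j_t$ is non-increasing in $t$, and $B_t$ and $q^j_t$ are non-decreasing. Since $1-\nu\lambda\ge(1-\lambda)^\nu$, \eqref{eq:hazard} yields
\begin{equation}\label{eq:BGamma}
B_t-x_n\ge(1-\nu)\log(1/\Gamma_t).
\end{equation}
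Agents of the same type contribute equally to $B_t$ and to $\Gamma_t$. Hence, in both states,
\begin{equation}\label{eq:each}
|y^j_t|\le C\sqrt\eps+\frac{3B_t}n,\qquad\PP_\theta\left[W^j_t\mid S^j_{t_0}\right]\ge1-\frac{CB_t}n.
\end{equation}

\emph{Step 2: A lower bound on $B_t$.} Suppose that along a subsequence $t/T\to\sigma>0$ and $B_t\le\gamma b$, where $0<b<\sqrt{2\sigma}$. Then $q^j_t\le b+o(1)$, and by \eqref{eq:gauss}
\[
\Gamma_t\le\left(1-n^{-b^2/(2\sigma)+o(1)}\right)^n\to0.
\]
This contradicts \eqref{eq:BGamma}. Let $\beta(\sigma)=\max\{x/\gamma,\sqrt{2\sigma}\}$. Since also $B_t\ge x_n$, we have $B_{t-1}\ge\gamma\beta(t/T)-o(1)$ uniformly over $t_0<t\le t_1$.

\emph{Step 3: Dissent is unlikely in any one period.} Let $t^*$ be the last period $t\le t_1$ with $B_{t-1}\le\gamma\beta(\tau)+1$. By \eqref{eq:each}, uniformly over $t\le t^*$,
\[
y^j_{t-1}=o(1),\qquad\PP_\theta[W^j_{t-1}]\ge\tfrac14,\qquad q^j_t=B_{t-1}/\gamma+o(1)\ge\beta(t/T)-o(1).
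\]
On $W^j_{t-1}$ we have $R^j_{t-1}\le q^j_{t-1}\le q^j_t$ if $t>t_0+1$. If $t=t_0+1$ then $R^j_{t-1}\le d\le q^j_t$ except with probability $\omega$. In either case
\begin{equation}\label{eq:overshoot}
\PP_\theta\left[W^j_{t-1},\ R^j_t>q^j_t+d\right]\le2\omega.
\end{equation}
Put $z=\beta(t/T)/\sqrt{\eps t}$, so that $z\ge\sqrt{2\log n}$. As $\beta\ge x/\gamma$, the density of $R^j_t$ on $[q^j_t,\infty)$ is at most $Cz\,\ee^{-(1-o(1))z^2/2}\le n^{-1+o(1)}$. Therefore $H_t\le4d\,n^{o(1)}+8n\omega$, which tends to zero because $n\le\eps^{-K}$. By \eqref{eq:hazard}, also $B_t-B_{t-1}\le2H_t\to0$, uniformly over $t\le t^*$.

\emph{Step 4: The limit of $B_t$.} Fix $\eta>0$, and suppose that $B_t$ first exceeds $\gamma(\beta(\tau)+\eta)$ in a period $t'\le t^*$. By Step 3 it does so by $o(1)$. For $t'<t\le t^*$ we have $q^j_t\ge\beta(\tau)+\eta/2$. The events $W^j_{t-1}\setminus W^j_t$ are disjoint, so by Doob's inequality
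\[
\sum_{t'<t\le t^*}H_t\le4n\,\PP_\g\left[\max_{t\le t_1}R_t>\beta(\tau)+\eta/2\right]\le4n^{1-(\beta(\tau)+\eta/2)^2/(2\tau)+o(1)}\to0.
\]
Thus $B_{t^*}\le\gamma(\beta(\tau)+\eta)+o(1)$ for every $\eta>0$. It follows that $t^*=t_1$ for large $n$ and, with Step 2, that $B_{t_1}\to\gamma\beta(\tau)$. Since $\tau$ is arbitrary and $B_t$ is monotone, $B_t=\gamma\beta(t/T)+o(1)$ uniformly over $t\le t_1$.

\emph{Step 5: Survival of the consensus.} By \eqref{eq:overshoot}, a dissenter's private LLR is within $d$ of $q^j_t$ up to a negligible event. So $\lambda^j_{\bb,t}=(\ee^{-B_{t-1}/\gamma}+o(1))\lambda^j_{\g,t}+O(\omega)$, and \eqref{eq:hazard} gives
\[
B_t-B_{t-1}=\left(1-\ee^{-B_{t-1}/\gamma}+o(1)\right)H_t+O(n\omega).
\]
Now $\log(1/\Gamma_{t_1})=(1+o(1))\sum_tH_t$, and $nt_1\omega\to0$. The increments of $B_t$ vanish uniformly, so we have a Riemann sum, and
\[
\log\frac1{\Gamma_{t_1}}\to\int_x^{\gamma\beta(\tau)}\frac{\mathrm dB}{1-\ee^{-B/\gamma}}=\gamma\log\frac{\ee^{\beta(\tau)}-1}{\ee^{x/\gamma}-1}.
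\]
That is, $\Gamma_{t_1}\to\psi(x/\gamma,\tau)^\gamma$.

\emph{Step 6: After the first dissent.} Let $\sigma_0=x^2/(2\gamma^2)$. Recall that $\lambda^j_{\bb,t}\le\lambda^j_{\g,t}$. In either state, the probability that the first dissent occurs by period $t_1$ and has any of the following features tends to zero.
\begin{itemize}
\item Two or more agents dissent at once. This has probability at most $\sum_tH_t^2\to0$.
\item It occurs in period $t_1-1$ or $t_1$ (Step 3), or by period $\sigma_0T$ (Step 5).
\item It is by an agent $j$ in a period $t$ with $\lambda^j_{\g,t}\le\sqrt\omega$. This has probability at most $nt_1\sqrt\omega\to0$.
\end{itemize}
Condition on any other first dissent, by agent $j$ in period $t$. To obtain estimates that are uniform in $j$ and $t$, it suffices to consider sequences with $t/T\to\sigma\in[\sigma_0,\tau]$. Then $B_t\to\gamma\sqrt{2\sigma}$. By \eqref{eq:overshoot} and $\lambda^j_{\g,t}>\sqrt\omega$, the dissenter's term in the public LLR becomes $q^j_t+o(1)=\sqrt{2\sigma}+o(1)$. So the public LLR is now $L_t=-(\gamma-1)\sqrt{2\sigma}+o(1)$. In period $t+1$ an agent $k\ne j$ takes $\g$ exactly when $R^k_{t+1}$ exceeds a threshold
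\[
q=(1-1/\gamma)\sqrt{2\sigma}+o(1).
\]
Let $P_\theta$ be the probability of this event given $W^k_t$, and let $\vartheta=(1-1/\gamma)^2<1$. By \eqref{eq:each}, conditioning on $W^k_t$ in place of $S^k_{t_0}$ changes probabilities by $O(1/n)$, so \eqref{eq:gauss} still applies. In particular $P_\g\le n^{-\vartheta+o(1)}$. Put $\xi=1/\log n$. If $q\ge y^k_t$, then
\[
P_\g-P_\bb=\EE_\g\left[\left(1-\ee^{y^k_t-R^k_{t+1}}\right)\mathbf 1_{\{R^k_{t+1}>q\}}\,\middle|\,W^k_t\right]\ge\left(1-\ee^{-\xi}\right)\PP_\g\left[R^k_{t+1}>q+\xi\mid W^k_t\right]\ge n^{-\vartheta-o(1)}.
\]
For large $n$ the case $q<y^k_t$ can arise only if $\gamma=1$, when $\vartheta=0$. The same bound then follows by considering $\{R^k_{t+1}<q-\xi\}$ in state $\bb$. So the affinity $\rho_k$ of $k$'s action satisfies
\[
1-\rho_k\ge\frac{(P_\g-P_\bb)^2}{8P_\g}\ge n^{-\vartheta-o(1)},
\]
and $\prod_{k\ne i,j}\rho_k\to0$. As $L_t$ is bounded, the public belief in the true state after period $t+1$ tends to one in probability.

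Finally, let $Y_s=\exp(-(L_s-y^i_s)/2)$ along the realized history. In state $\g$, the expectation of $Y_{s+1}/Y_s$ given the history up to period $s$ is the product of the affinities of the actions $a^k_{s+1}$, $k\ne i$, and so is at most one. Since $Y_t$ is bounded, the expectation of $Y_{t_1-1}$ given the dissent is at most $C\prod_{k\ne i,j}\rho_k\to0$. So $L_{t_1-1}-y^i_{t_1-1}\to+\infty$ in probability. Given $h$, $R^i_{t_1}\to0$ in probability. Hence the probability that such a dissent occurs and $a^i_{t_1}\ne\g$ tends to zero. In state $\bb$ the same argument applies to $1/Y_s$. If nobody dissents then $a^i_{t_1}=\bb$, and the proposition follows from Step 5.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:bias}]
In case (a) the limiting mistake probability is given by Proposition~\ref{prop:path}. In case (b) we may, by symmetry, condition on $\Theta=\g$. Each first-period action is correct with probability $\Phi(\sqrt\eps/2)$, where $\Phi$ is the standard normal distribution function. It contributes $\pm\log\left(\Phi(\sqrt\eps/2)/\Phi(-\sqrt\eps/2)\right)\sim\pm\sqrt{2\eps/\pi}$ to $L_1$. By the central limit theorem $-L_1$ converges in distribution to $X\sim\mathcal N(-4/\pi,8/\pi)$. Along any histories with $-L_1\to x\ne0$, the conditional mistake probability tends to $\psi(x/\gamma,\tau)^\gamma$. For $x>0$ this is Proposition~\ref{prop:path}, and for $x<0$ it is the same proposition with the states exchanged. Since $X\ne0$ almost surely, the mistake probability tends to $\EE[\psi(X/\gamma,\tau)^\gamma]$. For $x>0$, the integrand is non-increasing in $\gamma$, strictly so when it is below one, and tends to zero as $\gamma\to\infty$. This proves Theorem~\ref{thm:bias}.

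It remains to sum over time when $\gamma=1$. By bounded convergence $T^{-1}\sum_{t\le\tau T}e^i_t\to\int_0^\tau e(\sigma)\,\mathrm d\sigma$. For the later periods use \eqref{eq:tail} with $i\in U$, together with Lemma~\ref{lem:someone}. Here $m\to\infty$ and $\log m\ge c\log n$, so
\[
\limsup\frac1T\sum_{t>\tau T}e^i_t\le C\int_\tau^\infty\ee^{-c\sqrt\sigma}\,\mathrm d\sigma,
\]
with constants that do not depend on $\tau$. Letting $\tau\to\infty$ completes the proof.
\end{proof}

\section{Forward-Looking Agents on the Complete Network}

\begin{proof}[Proof of Theorem~\ref{thm:patient}, case (b)]
Assume without loss of generality that $\alpha_0=\alpha^\bb$. We express beliefs as odds of $\g$, with prior odds $z_0$. Choose $z_+>z_0$, $\Delta>0$ and $\eta\in(0,1/4)$ so that, at all odds up to $z_+\ee^{5\eta}$, every other action has a myopic loss that exceeds that of $\alpha^\bb$ by at least $\Delta$. Decrease $\eta$ so that $\eta\le(1-\delta)\Delta/4$. By \eqref{eq:freeze} there is a $z_-\in(0,z_0)$ such that an agent with odds at most $z_-\ee^{5\eta}$ takes $\alpha^\bb$.

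Let $\zeta\in(0,\eta/4)$ be a constant to be chosen at the end, and let $t_1=\lfloor c_\zeta/(\eps\log n)\rfloor$. By Lemma~\ref{lem:signals}(iii), we can choose $c_\zeta$ so that each event $E^j=\{\max_{t\le t_1}|R^j_t|\le\eta\}$ has probability at least $1-\zeta/n$ in both states. Let $\QQ_\theta=\PP_\theta[\,\cdot\mid\bigcap_jE^j]$. Under $\QQ_\theta$ the agents' signal sequences are still independent. For any event $S$ concerning one agent's first $t_1$ signals, with $\QQ_\bb[S]>0$,
\begin{equation}\label{eq:Qratio}
\left|\log\frac{\QQ_\g[S]}{\QQ_\bb[S]}\right|\le2\eta,\qquad\PP_\theta[S]\ge(1-\zeta/n)\,\QQ_\theta[S].
\end{equation}
Let $h_t$ be the history of actions up to period $t\le t_1$. As in the previous section, it is a product of such events, one for each agent. Define
\[
Z_t=z_0\,\frac{\QQ_\g[h_t]}{\QQ_\bb[h_t]},\qquad N^\theta_t=\frac{\PP_\theta[h_t]}{\QQ_\theta[h_t]},
\]
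and call $h_t$ \emph{typical} if $N^\theta_t\le\ee^\eta$ for both $\theta$. After a typical history, two things hold. First, by \eqref{eq:Qratio}, an agent $i$ with $|R^i_{t+1}|\le\eta$ has true posterior odds within a factor $\ee^{5\eta}$ of $Z_t$. Her own signals account for $\ee^\eta$, removing her own term from $Z_t$ accounts for $\ee^{2\eta}$, and replacing $\QQ$ by $\PP$ in the other terms accounts for $\ee^{2\eta}$. Second, $\PP_\theta[\bigcap_jE^j\mid h_t]\ge(1-\zeta)\ee^{-\eta}\ge1-2\eta$. So $\PP_\theta[\,\cdot\mid h_t]$ and $\QQ_\theta[\,\cdot\mid h_t]$ are within $2\eta$ in total variation.

\emph{No period reveals much.} Let $t<t_1$, let $h_t$ be typical, and suppose that $Z_t\le z_+$. Let $\rho_j$ be the affinity of the laws of $a^j_{t+1}$ under $\QQ_\g$ and $\QQ_\bb$ given $h_t$, and let $v=\sum_j(1-\rho_j)$. If $Z_t\le z_-$ then $\QQ$-almost surely everyone takes $\alpha^\bb$, and $v=0$. If $v>0$, then with positive probability some agent $i$ with odds at most $z_+\ee^{5\eta}$ takes an action other than $\alpha^\bb$. She could instead take $\alpha^\bb$ now, and forever after take the certainty action selected by the $\QQ$-likelihood ratio test on the other agents' period $t+1$ actions. These actions are unaffected by her deviation, and are independent of her signals given the state and $h_t$. In each state the test errs with true probability at most $\prod_{j\ne i}\rho_j+2\eta\le\ee^{1-v}+2\eta$. The deviation saves at least $\Delta$ today, and her equilibrium losses in later periods are non-negative. So equilibrium requires
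\[
(1-\delta)\Delta\le\ee^{1-v}+2\eta.
\]
By the choice of $\eta$, this gives $v\le V:=1+\log\frac{2}{(1-\delta)\Delta}$.

\emph{A supermartingale.} We have $Z_{t+1}=Z_t\prod_j\ee^{\xi_j}$, where the $\xi_j$ are the conditionally independent $\QQ$-LLRs of the new actions, and $|\xi_j|\le4\eta\le1$. With expectations under $\QQ_\bb$ given $h_t$, we have $\EE[\ee^{\xi_j}]=1$ and $\EE[\ee^{\xi_j/2}]=\rho_j$. Hence
\[
\EE\left[\ee^{-\xi_j}\right]-1=\EE\left[(\ee^{\xi_j/2}-1)^2(1+\ee^{-\xi_j/2})^2\right]\le15(1-\rho_j).
\]
So $\EE[1/Z_{t+1}]\le\ee^{15v}/Z_t$ and $\EE[\sqrt{Z_{t+1}}]\le\ee^{-v}\sqrt{Z_t}$. Choose $J$ so that $\ee^{15v}-1\le Jz_-^{3/2}(1-\ee^{-v})$ for all $v\in[0,V]$. Let $\sigma$ be the first $t$ at which $h_t$ is not typical, or $Z_t>z_+$, or $t=t_1$. Then $1/Z_t+J\sqrt{Z_t}$, stopped at $\sigma$, is a $\QQ_\bb$-supermartingale. The expectation of $1/Z_\sigma$ is thus at most $C_1=1/z_0+J\sqrt{z_0}$, which does not depend on $\zeta$.

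\emph{The public belief stays imprecise.} Let $\chi=1-z_0/z_+$ and $z_*=\chi/(4C_1)$, so that $z_*<z_0$. Since $Z_t$ is a $\QQ_\bb$-martingale, $\QQ_\bb[Z_\sigma>z_+]\le1-\chi$. By Markov's inequality $\QQ_\bb[Z_\sigma<z_*]\le\chi/4$. The process $N^\theta_t$ is a $\QQ_\theta$-supermartingale that starts at $1$ and is at least $1-\zeta$. So it ever exceeds $\ee^\eta$ with $\QQ_\theta$-probability at most $\zeta/\eta$. Changing measure for $\theta=\g$,
\[
\QQ_\bb\left[h_\sigma\text{ is not typical},\ Z_\sigma\ge z_*\right]\le\left(1+\frac{z_0}{z_*}\right)\frac\zeta\eta.
\]
Choose $\zeta$ so that this is at most $\chi/4$. Then with $\QQ_\bb$-probability at least $\chi/2$ we have $\sigma=t_1$ and $Z_{t_1}\ge z_*$.

On this event, by \eqref{eq:Qratio}, the $\QQ$-likelihood ratio of $h_{t_1}$ together with agent $i$'s first $t_1$ signals is at least $c_4=\ee^{-4\eta}z_*/z_0$. These data determine $a^i_t$ for every $t\le t_1$. Hence
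\[
\QQ_\g\left[a^i_t\ne\alpha^\g\right]+\QQ_\bb\left[a^i_t\ne\alpha^\bb\right]\ge c_4\chi/2.
\]
As $\PP_\theta\ge(1-\zeta)\QQ_\theta$, we get $e^i_t\ge c$ for all $t\le t_1$, and so $\Lambda^i\ge c/(\eps\log n)$.
\end{proof}

\section{The Planner's Strategies}

\begin{proof}[Proof of Theorem~\ref{thm:planner}]
Divide time into blocks $k=0,1,2,\ldots$ of lengths $s_k=4^k\lceil1/(n\eps)\rceil$. In the last period of block $k$, the first $m_k=\lceil n2^{-k}\rceil$ agents vote. Each takes $\alpha^\g$ if the LLR of her signals in this block is positive, and $\alpha^\bb$ otherwise. Apart from the votes, agents act arbitrarily in block $0$, and in block $k+1$ they take the certainty action selected by the likelihood ratio test on the votes of block $k$.

By Lemma~\ref{lem:signals}(ii), each vote is wrong with probability at most $\ee^{-c\eps s_k}$. The votes are conditionally independent, so the test is wrong with probability at most $\ee^{-c\eps s_km_k}\le\ee^{-c2^k}$. Using $m_k/n\le2^{-k}+1/n$ and $\eps s_k\ge4^k/n$,
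\[
\frac1n\sum_i\Lambda^i\le s_0+\sum_{k\ge0}s_{k+1}\ee^{-c2^k}+\sum_{k\ge0}\left(2^{-k}+\frac1n\right)\ee^{-c4^k/n}\le Cs_0+2+\frac{C(1+\log n)}n.
\]
This is at most $C(1+1/(n\eps))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aaronson(2005)]{aaronson}
S.~Aaronson. The complexity of agreement. \emph{Proceedings of the 37th ACM Symposium on Theory of Computing}, 634--643, 2005.

\bibitem[Arieli et~al.(2025)]{arieli}
I.~Arieli, Y.~Babichenko, S.~M\"uller, F.~Pourbabaee and O.~Tamuz. The hazards and benefits of condescension in social learning. \emph{Theoretical Economics}, 20, 2025.

\bibitem[Banerjee(1992)]{banerjee}
A.~Banerjee. A simple model of herd behavior. \emph{Quarterly Journal of Economics}, 107:797--817, 1992.

\bibitem[Bikhchandani et~al.(1992)]{bhw}
S.~Bikhchandani, D.~Hirshleifer and I.~Welch. A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{Journal of Political Economy}, 100:992--1026, 1992.

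\bibitem[Brandl(2025)]{brandl}
F.~Brandl. The social learning barrier. arXiv:2504.12136, 2025.

\bibitem[Caplin and Leahy(1994)]{caplin}
A.~Caplin and J.~Leahy. Business as usual, market crashes, and wisdom after the fact. \emph{American Economic Review}, 84:548--565, 1994.

\bibitem[Gale and Kariv(2003)]{gale}
D.~Gale and S.~Kariv. Bayesian learning in social networks. \emph{Games and Economic Behavior}, 45:329--346, 2003.

\bibitem[Harel et~al.(2021)]{harel}
M.~Harel, E.~Mossel, P.~Strack and O.~Tamuz. Rational groupthink. \emph{Quarterly Journal of Economics}, 136:621--668, 2021. arXiv:1412.7172.

\bibitem[Huang et~al.(2024)]{huang}
W.~Huang, P.~Strack and O.~Tamuz. Learning in repeated interactions on networks. \emph{Econometrica}, 92:1--27, 2024.

\bibitem[Karamched et~al.(2020a)]{kara1}
B.~Karamched, S.~Stolarczyk, Z.~Kilpatrick and K.~Josi\'c. Bayesian evidence accumulation on social networks. \emph{SIAM Journal on Applied Dynamical Systems}, 19:1884--1919, 2020.

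\bibitem[Karamched et~al.(2020b)]{kara2}
B.~Karamched, M.~Stickler, W.~Ott, B.~Lindner, Z.~Kilpatrick and K.~Josi\'c. Heterogeneity improves speed and accuracy in social networks. \emph{Physical Review Letters}, 125:218302, 2020.

\bibitem[Liu(2026)]{liu}
S.~L. Liu. Faster than autarky. arXiv:2612.00118, 2026.

\bibitem[Luo and Wolitzky(2026)]{luo}
D.~Luo and A.~Wolitzky. Folk theorems for social learning. arXiv:2611.25280, 2026.

\bibitem[Murto and V\"alim\"aki(2011)]{murto}
P.~Murto and J.~V\"alim\"aki. Learning and information aggregation in an exit game. \emph{Review of Economic Studies}, 78:1426--1461, 2011.

\bibitem[Rosenberg et~al.(2009)]{rsv}
D.~Rosenberg, E.~Solan and N.~Vieille. Informational externalities and emergence of consensus. \emph{Games and Economic Behavior}, 66:979--994, 2009.

\bibitem[Rosenberg and Vieille(2019)]{rv}
D.~Rosenberg and N.~Vieille. On the efficiency of social learning. \emph{Econometrica}, 87:2141--2168, 2019.

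\bibitem[Rospuskova(2026)]{rospuskova}
O.~Rospuskova. Learning faster by watching others. arXiv:2612.04712, 2026.

\bibitem[Sgroi(2002)]{sgroi}
D.~Sgroi. Optimizing information in the herd: Guinea pigs, profits, and welfare. \emph{Games and Economic Behavior}, 39:137--166, 2002.

\bibitem[Tsybakov(2009)]{tsybakov}
A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[Weiss et~al.(1983)]{weiss}
G.~Weiss, K.~Shuler and K.~Lindenberg. Order statistics for first passage times in diffusion processes. \emph{Journal of Statistical Physics}, 31:255--278, 1983.

\end{thebibliography}

\end{document}
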